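\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}

\newcommand{\fa}{\mathtt{forall}}
\newcommand{\fea}{\mathtt{forall2}}
\newcommand{\ex}{\mathtt{exists}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{One short proof for connectivity and 2-edge-connectivity\\ in graph timelines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Karczmarz and Łącki on \emph{graph timelines}.
A timeline consists of undirected graphs $G_1,\ldots,G_t$ on the same $n$ vertices,
where consecutive graphs differ in one edge.
The theorem concerns two queries:
\begin{itemize}
\item $\fa(u,v,a,b)$ -- is $u$ connected to $v$ in $G_i$ for all $a\le i\le b$?
\item $\fea(u,v,a,b)$ -- is $u$ 2-edge-connected to $v$ in $G_i$ for all $a\le i\le b$?
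\end{itemize}
Both take $O(\log n)$ worst-case time after deterministic preprocessing in $O(m+t\log n)$ time,
where $m$ counts the edges common to all the graphs.
We obtain these bounds for both queries from a single recursion,
whose only subroutines are graph search and radix sort.
\end{abstract}

\section{Introduction}

We consider connectivity queries about the recorded history of a changing graph.
Following Łącki and Sankowski~\cite{LS}, we model the history as a \emph{graph timeline}:
graphs $G_1,\ldots,G_t$ that share a set of $n$ vertices,
with one edge inserted or deleted between any two consecutive graphs.
The timeline is available for preprocessing.
Afterwards, the following queries have to be answered online:
\begin{itemize}
\item $\fa(u,v,a,b)$ --- does every $G_i$ with $a\le i\le b$ contain a $u$--$v$ path?
\item $\fea(u,v,a,b)$ --- does every $G_i$ with $a\le i\le b$ contain two edge-disjoint $u$--$v$ paths?
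\end{itemize}
Let $m$ be the number of edges that belong to all $t$ graphs.
A $\langle p,q\rangle$ data structure is one that is built in time $p$ and answers a query in time $q$.

Karczmarz and Łącki~\cite{KL} proved that both queries admit deterministic
$\langle O(m+t\log n),O(\log n)\rangle$ data structures of size $O(t\log n)$.
These are Theorems 1 and 2 of their paper.
We give one considerably shorter proof of both, with no loss in any of the bounds.
Their results on $\ex$ queries concern a different problem, which we do not treat.

\subsection{Related work}

The first data structure for $\fa$ queries~\cite{LS} was randomized and slower by polylogarithmic factors.
The only earlier proof of the above bounds that we know of is the one in~\cite{KL}.

Halving the sequence of updates and shrinking the graph for each half is an idea of Eppstein~\cite{Epp},
who used it for minimum spanning trees.
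It was applied to offline 2-edge-connectivity by Kopeliovich~\cite{Kop}
and by Peng, Sandlund and Sleator~\cite{PSS}.
The latter paper also cuts the updates into blocks of length $n^2$ in order to replace $\log t$ by $\log n$.
In these offline algorithms a query refers to a single graph and is known in advance,
so its two vertices can be protected from removal.
In a timeline, a query spans many graphs and may name vertices that have been removed.

To deal with this, Karczmarz and Łącki give the vertices of the shrunken graphs \emph{fingerprints},
computed by sorting pairs in the manner of Karp, Miller and Rosenberg~\cite{KMR}.
For 2-edge-connectivity they build a second structure with three kinds of vertices
(simple vertices, and vanishing and non-vanishing path vertices),
a six-case rule for fingerprints, and its own query algorithm.
To get $\log n$ instead of $\log t$, they decompose the lifetimes of edges into dyadic intervals,
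count these with Jensen's inequality, add shortcuts through the top of the recursion tree,
and compare strings of fingerprints using a suffix array and range minimum queries.

\subsection{Our results}

We build a deterministic $\langle O(m+t\log n),O(\log n)\rangle$ data structure of size $O(t\log n)$
for $\fa$ and $\fea$ queries (Theorem~\ref{t:main}).
From the work above we take the halving, the usual shrinking rules
(contract, prune leaves, shorten paths), the fingerprints, and the block length $n^2$.
The rest of the machinery is replaced by two observations,
both of which use the fact that a query names only \emph{two} vertices.

First, the vertices to be removed come in groups whose members are interchangeable.
We keep two members of each group, and redirect the first vertex of a query to one of them
and the second vertex to the other.
A query then becomes an ordinary query about an ordinary, smaller timeline.
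The recursion needs no special kinds of vertices, and connectivity is a degenerate case of the argument
for 2-edge-connectivity.
Keeping only as many interchangeable vertices as a question can mention is a familiar device in
model checking, see for example Lampis~\cite{Lam}.

Second, a block of $n^2$ graphs pays for writing down the answer for every pair of vertices.
So the whole blocks inside a query interval are handled by a table of prefix sums.
This removes the string data structure, and the blocks make the shortcuts and the
decomposition of lifetimes unnecessary.

\subsection{Organization of this paper}

Section~\ref{s:prelim} fixes the notation.
In Section~\ref{s:structure} we show how to shrink a timeline, and apply this recursively.
Section~\ref{s:queries} gives the query algorithm and proves the theorem.
Section~\ref{s:open} lists some remaining questions.

\section{Preliminaries}\label{s:prelim}

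We work on a word RAM and write $[a,b]$ for $\{a,\ldots,b\}$.
A \emph{timeline} $G=(G_i)_{i\in I}$ is indexed by an interval $I$, and its \emph{length} is $|I|$.
The graphs $G_i$, called \emph{versions}, share one vertex set, and consecutive versions differ in one edge.
A timeline is stored as its first version and the list of updates.
An edge of $G$ is \emph{permanent} if it belongs to every version of $G$, and \emph{temporary} otherwise.
There are fewer than $|I|$ temporary edges.
The \emph{size} of $G$ is its length plus the number of its vertices and edges.
By replaying the updates, we can restrict $G$ to a subinterval of $I$ in time linear in its size.
Temporary edges may become permanent in the restriction.

The input is a timeline of simple graphs with $I=[1,t]$ and $n\ge 2$ vertices.
As in~\cite{KL}, we assume $t\ge n$, so its size is $O(m+t)$.
The timelines that we construct may have loops and parallel edges.
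We therefore number the vertices and the edges of each timeline consecutively,
and let updates refer to edges by number.
For the input this takes $O(m+t)$ time, by radix sorting the pairs of endpoints.

From now on fix $k\in\{1,2\}$, where $k=1$ for $\fa$ and $k=2$ for $\fea$.
Two vertices of a graph are \emph{equivalent} if they are equal or joined by $k$ edge-disjoint paths.
By Menger's theorem, this holds iff no cut with fewer than $k$ edges separates them,
so it is an equivalence relation.
We call its classes the \emph{classes} of the graph.
For $k=1$ they are the connected components.
For $k=2$ they are the connected components that remain after deleting all \emph{bridges},
that is, edges lying on no cycle.
In both cases a graph search finds them in linear time~\cite{Tar}.

\section{The data structure}\label{s:structure}

The data structure is a binary tree, obtained by alternately shrinking the timeline and cutting it in half.

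\subsection{Shrinking a timeline}

The following example shows why we keep two vertices per group.
Let $k=2$, and take a long permanent path whose ends are joined by a temporary edge.
Any two distinct inner vertices are equivalent exactly when this edge is present.
One inner vertex cannot stand in for such a pair, since it is always equivalent to itself.
Two inner vertices can stand in for every pair.

\begin{lemma}\label{l:shrink}
Let $G=(G_i)_{i\in I}$ be a timeline of size $s$ on a vertex set $V$.
In $O(s)$ time we can compute a timeline $G'=(G'_i)_{i\in I}$ of size $O(|I|)$
on a vertex set $V'$ with $|V'|\le|V|$, and maps $c\colon V\to[1,|V|]$ and $f,g\colon V\to V'$,
such that the following holds for all $u,v\in V$ and $i\in I$.
\begin{enumerate}
\item If $c(u)=c(v)$, then $u$ and $v$ are equivalent in $G_i$, $f(u)=f(v)$ and $g(u)=g(v)$.
\item If $c(u)\ne c(v)$, then the following statements are all true or all false:
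  \begin{enumerate}
  \item $u$ and $v$ are equivalent in $G_i$,
  \item $f(u)$ and $g(v)$ are equivalent in $G'_i$,
  \item $f(u)$, $g(u)$, $f(v)$ and $g(v)$ lie in one class of $G'_i$.
  \end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Contraction.}
Let $P$ be the graph on $V$ formed by the permanent edges.
In all versions, merge each class of $P$ into one vertex and discard the permanent edges inside the class.
Let $c(u)$ be the vertex into which $u$ is merged.
A cut of $G_i$ with fewer than $k$ edges has fewer than $k$ edges of $P$, so it splits no class of $P$.
Hence contraction neither destroys nor creates such cuts,
and $u,v$ are equivalent in $G_i$ iff $c(u),c(v)$ are equivalent in the contracted version.
The remaining permanent edges form a forest $F$ on the new vertices.
Indeed, for $k=1$ there are none, and for $k=2$ they are the bridges of $P$, which remain bridges in $F$.

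\emph{Pruning.}
Call a vertex a \emph{terminal} if it is an endpoint of a temporary edge.
The edges at a non-terminal are the same in every version, namely its edges in $F$.
While some non-terminal has degree~1, delete its edge from $F$ and from all versions.
This happens only for $k=2$, and the edge is a bridge of every version, so no class changes.
Denote the resulting versions by $H_i$.

\emph{Groups.}
Partition the vertices of $F$ into \emph{groups} as follows.
\begin{itemize}
\item The non-terminals of degree 0, if there are any, form one group.
\item The non-terminals of degree 2 induce a union of disjoint paths in $F$.
  Each of these maximal paths is a group, called a \emph{chain}. Chains exist only for $k=2$.
\item Every other vertex is called a \emph{key} vertex and is a group by itself.
\end{itemize}
Let $x\ne y$ be vertices from groups $X$ and $Y$, where possibly $X=Y$. We claim that
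\begin{equation}\label{e:group}
x\text{ and }y\text{ are equivalent in }H_i
\quad\Longleftrightarrow\quad
X\cup Y\text{ lies in one class of }H_i.
\end{equation}
The implication from right to left is trivial.
Suppose that $x$ and $y$ are equivalent. By symmetry, it suffices to show that $X$ lies in the class of $x$.
As $x$ is not isolated in $H_i$, either $X=\{x\}$ or $X$ is a chain.
In the latter case $k=2$, so some edge at $x$ is not a bridge, and $x$ lies on a cycle of $H_i$.
All vertices of $X$ have degree 2 in $H_i$, so this cycle passes through all of them.
This proves~\eqref{e:group}.

\emph{Representatives.}
Choose a first and a second \emph{representative} in each group, distinct unless the group has only one vertex.
In a chain, choose its ends.
Let $V'$ be the set of representatives,
and let $f(u)$ and $g(u)$ be the first and the second representative of the group of $c(u)$.
To obtain $G'_i$ from $H_i$, delete the vertices outside $V'$,
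and join the ends of each chain that lost a vertex by a new permanent edge.
No terminal is deleted, so $G'$ is a timeline with the same list of updates as $G$.
The graph $H_i$ arises from $G'_i$ by subdividing edges and adding isolated vertices.
Thus two representatives are equivalent in $G'_i$ iff they are equivalent in $H_i$.

Part 1 is now immediate.
For part 2, let $X$ and $Y$ be the groups of the distinct vertices $c(u)$ and $c(v)$.
Then $f(u)\ne g(v)$, because either $X\ne Y$, or $X=Y$ has at least two vertices.
Apply~\eqref{e:group} to the pair $c(u),c(v)$ and to the pair $f(u),g(v)$.
It shows that each of (a) and (b) holds iff $X\cup Y$ lies in one class of $H_i$.
This condition implies (c), and (c) implies (b).

\emph{Size and time.}
There are at most $2|I|$ terminals, and after pruning they include all leaves of $F$.
A key vertex is a terminal or has degree at least 3 in $F$,
and a forest has no more vertices of degree at least 3 than leaves.
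So there are at most $4|I|$ key vertices.
Replacing each chain of $F$ by an edge between its two outside neighbors gives a forest on the key vertices,
so there are at most $4|I|$ chains.
Hence $|V'|\le 12|I|+2$.
The permanent edges of $G'$ form a forest and fewer than $|I|$ edges are temporary, so $G'$ has size $O(|I|)$.
Every step takes $O(s)$ time, if during pruning we keep a queue of the non-terminals of degree 1.
\end{proof}

\subsection{The tree and its fingerprints}

For a timeline $G=(G_i)_{i\in I}$ on a vertex set $V$, we define a tree $T(G)$ whose root has interval $I$.
If $|I|=1$, the root is a leaf.
Otherwise we apply Lemma~\ref{l:shrink} and store $c$, $f$ and $g$ in the root.
We then split $I$ into intervals $L$ and $R$ whose lengths differ by at most one.
The two subtrees of the root are the trees of the restrictions of $G'$ to $L$ and to $R$.
Both restrictions have the vertex set $V'$.

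The root also stores \emph{fingerprints} $h\colon V\to[1,|V|]$ such that
\begin{equation}\label{e:finger}
h(u)=h(v)\quad\Longleftrightarrow\quad u\text{ and }v\text{ are equivalent in }G_i\text{ for all }i\in I.
\end{equation}
If the root is a leaf, we number the classes of the only version.
Otherwise, let $h_L$ and $h_R$ be the fingerprints in its children,
and put $\mu(x)=(h_L(x),h_R(x))$ for $x\in V'$.

\begin{lemma}\label{l:finger}
Condition~\eqref{e:finger} holds with $h$ replaced by
$$\tilde h(u)=\begin{cases}
\mu(f(u)) & \text{if }\mu(f(u))=\mu(g(u)),\\
(0,c(u)) & \text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
If $c(u)=c(v)$, both sides of~\eqref{e:finger} are true by part 1 of Lemma~\ref{l:shrink}.
Let $c(u)\ne c(v)$.
No value of $\mu$ begins with 0, so $\tilde h(u)=\tilde h(v)$ iff $\mu$ takes the same value on
$f(u)$, $g(u)$, $f(v)$ and $g(v)$.
By~\eqref{e:finger} for the children, this says that statement (c) of Lemma~\ref{l:shrink} holds for all $i\in I$.
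That is the case iff statement (a) holds for all $i\in I$.
\end{proof}

The values of $\tilde h$ are pairs of integers from $[0,|V|]$.
We radix sort them and number the distinct pairs, which gives $h$ in $O(|V|)$ time.
Once the tree is built, the timelines are discarded.

\begin{lemma}\label{l:build}
If $G$ has $n$ vertices, length $\ell$ and size $s$, then $T(G)$ can be built in $O(s+\ell\log\ell)$ time
and occupies $O(n+\ell\log\ell)$ space.
\end{lemma}

\begin{proof}
The root takes $O(s)$ time and $O(n)$ space.
Consider any other node, with interval $J$.
The interval of its parent has length at most $3|J|$,
so by Lemma~\ref{l:shrink} the node receives a timeline of size $O(|J|)$.
It therefore takes $O(|J|)$ time and space.
The intervals on one level are disjoint, and there are $\lceil\log_2\ell\rceil$ levels below the root.
\end{proof}

\section{Answering $\fa$ and $\fea$ queries}\label{s:queries}

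In the following function, $N$ is a node of the tree, $u$ and $v$ are vertices of its timeline,
and $I$, $h$, $c$, $f$, $g$ are the data stored in $N$. The children of $N$ are $N_L$ and $N_R$.

\medskip
\begin{algorithmic}[1]
\Function{Query}{$N,u,v,a,b$}
  \State \textbf{if} $I\cap[a,b]=\emptyset$ \textbf{then return true}
  \State \textbf{if} $I\subseteq[a,b]$ \textbf{then return} $h(u)=h(v)$
  \State \textbf{if} $c(u)=c(v)$ \textbf{then return true}
  \State \textbf{return} \textsc{Query}$(N_L,f(u),g(v),a,b)$ \textbf{and} \textsc{Query}$(N_R,f(u),g(v),a,b)$
\EndFunction
\end{algorithmic}

\begin{lemma}\label{l:query}
Let $N$ be the root of $T(G)$, where $G=(G_i)_{i\in I}$.
Then $\textsc{Query}(N,u,v,a,b)$ decides in $O(1+\log|I|)$ time
whether $u$ and $v$ are equivalent in $G_i$ for all $i\in I\cap[a,b]$.
\end{lemma}

\begin{proof}
We use induction on $|I|$.
Line 2 is clearly correct, line 3 is correct by~\eqref{e:finger}, and in a leaf one of them applies.
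Line 4 is correct by part 1 of Lemma~\ref{l:shrink}.
Line 5 is correct by the induction hypothesis, since statements (a) and (b) of that lemma agree.

A call reaches line 5 only if its interval meets $[a,b]$ without being contained in it.
Such an interval contains $a$ or $b$, so at most two calls on each level of the tree make further calls.
\end{proof}

Lemmas~\ref{l:build} and~\ref{l:query} give an $\langle O(m+t\log t),O(\log t)\rangle$ data structure
of size $O(t\log t)$. It remains to replace $\log t$ by $\log n$.

\begin{theorem}\label{t:main}
Both $\fa$ and $\fea$ queries can be answered by a deterministic
$\langle O(m+t\log n),O(\log n)\rangle$ data structure that occupies $O(t\log n)$ space.
All bounds are worst-case.
\end{theorem}

\begin{proof}
We carry out the construction once for $k=1$ and once for $k=2$.
If $t\le n^2$, then $\log t\le 2\log n$, and the tree of the whole timeline suffices.

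Otherwise, cut $[1,t]$ into $r=\lceil t/n^2\rceil$ \emph{blocks} of length $n^2$, the last one possibly shorter.
Note that $rn^2\le 2t$.
The input graphs are simple, so the restriction of the timeline to a block has size $O(n^2)$.
We extract all the restrictions in $O(rn^2)$ time, by replaying the updates on an adjacency matrix
and copying it at the start of each block.
Then we build the tree of each restriction.
By Lemma~\ref{l:build}, this takes $O(rn^2\log n)=O(t\log n)$ time and space.

Let $h_j$ be the fingerprints in the root of the $j$-th tree.
For all vertices $u,v$ and all $j\in[0,r]$ we store
$$D[u,v,j]=\bigl|\{\,j'\in[1,j] : h_{j'}(u)\ne h_{j'}(v)\,\}\bigr|.$$
The table has $(r+1)n^2=O(t)$ entries, and $D[u,v,j]$ is computed from $D[u,v,j-1]$ in constant time.

Consider a query $(u,v,a,b)$, with $a$ in the $p$-th block and $b$ in the $q$-th block.
By Lemma~\ref{l:query}, the trees of these blocks check the parts of $[a,b]$ inside them in $O(\log n)$ time.
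If $p<q$, we must also check the blocks $p+1,\ldots,q-1$.
By~\eqref{e:finger}, the vertices $u$ and $v$ are equivalent in all versions of these blocks iff
$D[u,v,q-1]=D[u,v,p]$.
\end{proof}

\section{Open problems}\label{s:open}

Do the same bounds hold for 3-edge-connectivity?
Small graphs that preserve it among the terminals are constructed in~\cite{PSS}.
Our approach would also need a rule for redirecting pairs of removed vertices,
as Lemma~\ref{l:shrink} provides for $k\le 2$.

Karczmarz and Łącki ask about biconnectivity, and about faster queries with the same preprocessing time.
Our proof settles neither question: the fingerprints still rely on transitivity,
and a query still descends a tree of logarithmic depth.

\end{document}
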